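\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\GG}{{\mathbb G}}
\def\F{{\mathcal F}}
\def\R{{\mathcal R}}
\def\U{{\mathcal U}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title[Common factors of linearly repetitive Delone systems]
{The non periodic Delone factors of a linearly repetitive Delone
system have a common finite-to-one factor.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37B52, 37B10, 37A05}
\keywords{Delone sets, linearly repetitive, common factor, prime
system, commensurability.}

\begin{abstract}
We prove that the non rigid factors of a linearly repetitive Delone
system, topological or measurable, are finite in number and have a
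common finite-to-one factor. In particular, a mildly mixing linearly
repetitive system is a finite extension of a unique prime system. We
also obtain an analogue of Margulis' commensurator theorem: if a
linearly recurrent subshift is not a finite-to-one extension of a
group rotation, then its commensurability class has a smallest
element.
\end{abstract}

\maketitle

\section{Introduction}

A Delone set is linearly repetitive if each of its patterns of size
$R$ occurs within a distance proportional to $R$ of every point
\cite{LP}. Self-similar tilings have this property \cite{So}, and for
subshifts it is the linear recurrence of \cite{DHS}. Such systems have
few factors. Durand \cite{Du} proved that a linearly recurrent
subshift has finitely many non periodic subshift factors. Cortez,
Durand and Petite \cite{CDP} proved the same for Delone systems in any
dimension, and Espinoza \cite{Es} for minimal subshifts of finite
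topological rank. These results count the factors, but do not tell how
two of them are related.

Furstenberg \cite{Fu} asked whether two systems that are not disjoint
must have a common non trivial factor. The answer is negative in
ergodic theory \cite{Ru} and in topological dynamics \cite{GW}, even
for two minimal systems with a common almost one-to-one extension
\cite{Li}. We show that this cannot happen to non rigid factors of a
linearly repetitive system. Our main result (Theorem \ref{main}) holds
in every dimension, for topological and for measurable factors:
\emph{the non rigid factors of a linearly repetitive Delone system are
finite in number, and they have a common factor of which the system is
a finite-to-one extension.} Every non periodic Delone factor is
topologically non rigid. Borrowing a word from \cite{Mo}, we call the
greatest common factor the core.

There are two main consequences. First, a mildly mixing linearly
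repetitive system has a smallest non trivial measurable factor, which
is its unique prime factor (Corollary \ref{prime}). This applies for
instance to the linearly recurrent interval exchanges of type W, which
are mildly mixing by \cite{Ro}. Second, the core of the non periodic
subshift factors of a linearly recurrent subshift is either a subshift
or a group rotation. A similar alternative holds for Delone sets with
an irreducible point group (Theorem \ref{structure}). We deduce that,
apart from finite-to-one extensions of rotations, a commensurability
class of linearly recurrent subshifts consists of the linearly
recurrent extensions of a single subshift (Theorem \ref{commens}).
This parallels the theorem of Margulis \cite{Ma} by which a non
arithmetic locally symmetric space covers a unique minimal orbifold.
Rotations play the role of the arithmetic spaces.

The closest results we know in ergodic theory are due to King. Proper
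factors of rank one maps are rigid \cite{Ki1}, and the factors of
finite rank maps are described in \cite{Ki2} under a mixing
assumption. Linearly recurrent subshifts are never mixing
\cite{CDHM}. To count the factors we adapt the pigeonhole argument of
\cite{Du,CDP}. The main difficulty is elsewhere: two equivalence
relations with finite classes may generate a relation with infinite
classes, so we must show that long chains of identifications can be
shortened. At a large scale, the displacement along a chain belongs to
a finitely generated abelian group. We show by averaging that it is
much smaller in this group than the length of the chain. On the other
hand, displacements of this kind can be realized by chains whose
length is proportional to their size. An ultrafilter removes the error
terms, which lets us treat continuous and measurable maps together.

Section \ref{background} contains the definitions. In Section
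\ref{preimages} we bound the number of non rigid factors and the size
of their fibers. The main theorem is proved in Section \ref{common}.
In Section \ref{commensurability} we describe the core and study
commensurability.

\section{Definitions and background}
\label{background}

We refer to \cite{LP,CDP} for the basic theory. Our Delone sets are of
finite type, and their points may carry labels from a finite set. We
denote by $B_R$ the open Euclidean ball of radius $R$ centered at $0$
in $\RR^d$, and write $x\equiv_R y$ if the Delone sets $x$ and $y$
agree on $B_R$. Two Delone sets are close if they agree on a large
ball after a small translation. A \emph{Delone system} is the orbit
closure of a Delone set under the translations $x\mapsto x-t$. It is a
compact metric space.

A Delone system $\Omega$ is \emph{linearly repetitive with constant}
$L\geq 1$ if for every large $R$ and all $x,y\in\Omega$ there is $v$
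with $\|v\|\leq LR$ and $y-v\equiv_R x$. Up to the value of $L$, this
is the usual definition. Such a system is minimal and uniquely ergodic
\cite{LP}. \emph{Throughout the paper, $\Omega$ is a non periodic
linearly repetitive Delone system with constant $L$, and $\mu$ is its
invariant probability measure.} A $\ZZ^d$-subshift is called linearly
repetitive if its suspension, made of labelled translates of $\ZZ^d$,
is linearly repetitive. For $d=1$ this is linear recurrence.

We use the following standard fact. In a Delone system, suppose the
distance between $x_n-u$ and $y_n-u$ tends to $0$ uniformly in
$u\in B_{R_n}$, where $0<R_n\leq\infty$. Then for large $n$
\begin{equation}
\label{expansive}
x_n\equiv_{R_n}y_n-v_n,\quad\mbox{with } v_n\to 0 .
\end{equation}
Indeed, by uniform discreteness, the small translation that matches
the two sets around $u$ is unique and locally constant in $u$ (compare
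\cite[Lemma 1]{CDP}).

The next lemma is the ergodic theorem of \cite{LP}, in the form we
need. Cubes and boxes have their sides parallel to the axes.

\begin{lemma}
\label{average}
Let $f:\RR^d\to\RR$ be bounded and measurable. Suppose there is $L'$
such that for all $R\geq1$ and $a,b\in\RR^d$ there is $v$ with
$\|v\|\leq L'R$ and $f(b+v+u)=f(a+u)$ for all $u\in B_R$. Then the
difference between the averages of $f$ on two cubes of side $R$ tends
to $0$ as $R\to\infty$, uniformly in the cubes.
\end{lemma}

\begin{proof}
Let $M(R)$ and $m(R)$ be the supremum and the infimum of the averages
of $f$ on boxes with sides in $[R,2R]$. Any box with sides at least
$R$ can be cut into such boxes, so its average lies in $[m(R),M(R)]$.
For some $A=A(L',d)$, a box with sides in $[AR,2AR]$ contains, at
distance at least $R$ from its boundary, a copy of any given box with
sides in $[R,2R]$, on which $f$ takes the same values. Cutting along
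the faces of this copy gives
$M(AR)\leq M(R)-(2A)^{-d}(M(R)-m(R))$. Since $m(AR)\geq m(R)$, we get
$M(R)-m(R)\to0$.
\end{proof}

\subsection{Factors}
We work in two settings. A \emph{topological factor} is a continuous
equivariant map $\pi$ from $\Omega$ onto a compact metric
$\RR^d$-system. Two such maps are identified if they have the same
\emph{kernel} $\{(x,y):\pi(x)=\pi(y)\}$. A \emph{measurable factor} is
an invariant sub-$\sigma$-algebra, modulo $\mu$. We represent it by an
equivariant Borel map $\pi$ from $\Omega$ to a compact metric
$\RR^d$-system. For example, if $f:\Omega\to[0,1]$ generates the
$\sigma$-algebra, take for $\pi(x)$ the function $u\mapsto f(x-u)$ in
the unit ball of $L^\infty(\RR^d)$, with the weak$^*$ topology. In
both settings we embed the target of $\pi$ in a Hilbert space.

A factor is \emph{finite-to-one} if its fibers have bounded
cardinality (on a set of full measure, in the measurable setting). It
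is \emph{rigid} if there are vectors $t_n$, bounded away from $0$,
such that $\|\pi(x-t_n)-\pi(x)\|$ tends to $0$, uniformly in the
topological setting and in $L^1(\mu)$ in the measurable one. A factor
of a rigid factor is rigid. By (\ref{expansive}) with $R_n=\infty$, a
topological factor that is a Delone system is rigid if and only if it
has a non zero period.

The \emph{core} of a family of factors is their greatest common
factor. In the topological setting its kernel is the smallest closed
equivalence relation that contains all the kernels. In the measurable
setting it is the intersection of the $\sigma$-algebras.

For a measurable factor $\pi$ we fix continuous maps $\varphi_m$ such
that $\gamma_m=\int\|\pi-\varphi_m\|\,d\mu$ tends to $0$. A point $x$
is \emph{generic} if, for each $m$, the average of
$\|\pi-\varphi_m\|(x-u)$ over $u\in B_R$ tends to $\gamma_m$ as
$R\to\infty$. By the ergodic theorem almost every point is generic.
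For a topological factor we set $\varphi_m=\pi$ and $\gamma_m=0$, and
every point is generic. Finally, we denote by $\Delta_R(x,y)$ the
supremum (topological setting) or the average (measurable setting) of
$\|\pi(x-u)-\pi(y-u)\|$ over $u\in B_R$. We define $\Delta^m_R$ in the
same way with $\varphi_m$ in place of $\pi$.

\section{Preimages and number of non rigid factors.}
\label{preimages}

Each argument of this section and the next one involves finitely many
non rigid factors, all topological or all measurable. We fix a point
$X\in\Omega$ generic for all of them, a sequence $r_n\to\infty$ and a
free ultrafilter $\U$ on the integers. The symbol $\lim$ denotes the
limit along $\U$.

Factor maps need not be determined by finite patches, but they are
nearly so at large scales.

\begin{lemma}
\label{almostlocal}
Let $x,y$ be generic points, and let $x_n=x-a_n$ and $y_n=y-b_n$ with
$\|a_n\|,\|b_n\|\leq Ar_n$. For $K>0$ we have
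\begin{equation}
\label{approx}
\lim|\Delta_{Kr_n}(x_n,y_n)-\Delta^m_{Kr_n}(x_n,y_n)|\leq
2(1+A/K)^d\gamma_m .
\end{equation}
If $x_n\equiv_{\rho_n}y_n-v_n$, where $\lim v_n=0$ and
$\lim\rho_n/r_n>K$, then $\lim\Delta_{Kr_n}(x_n,y_n)=0$.
\end{lemma}

\begin{proof}
The balls of radius $Kr_n$ centered at $a_n$ and $b_n$ lie in
$B_{(K+A)r_n}$, so (\ref{approx}) follows from genericity. Under the
last hypothesis, $\lim\Delta^m_{Kr_n}(x_n,y_n)=0$ by uniform
continuity of $\varphi_m$. It remains to let $m\to\infty$.
\end{proof}

Let $\EE$ be the real vector space of the sequences $s=(s_n)$ in
$\RR^d$ with $s_n=O(r_n)$, modulo those with $\lim s_n=0$. We set
$$
\hat s=\lim s_n/r_n\in\RR^d\quad\mbox{and}\quad |s|=\|\hat s\| .
$$
Thus $|\cdot|$ is only a seminorm. One should think of $s$ as a
position in $X$, known up to an error that tends to $0$, while
distances are measured in units of $r_n$. For $K>0$ we define two
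equivalence relations on $\EE$. We write
\begin{itemize}
\item $s\approx_K s'$ if $X-s_n\equiv_{\rho_n}X-s'_n$ for some
representatives of $s,s'$ and some $\rho_n\geq0$ with
$\lim\rho_n/r_n\geq K$;
\item $s\sim_K s'$ if $\lim\Delta_{K'r_n}(X-s_n,X-s'_n)=0$ for every
$0<K'<K$.
\end{itemize}
By Lemma \ref{almostlocal}, the second relation does not depend on the
representatives. It depends on the factor, and we write $\sim^i_K$ for
the relation of a factor $\pi_i$.

\begin{lemma}
\label{axioms}
The following properties hold.
\begin{itemize}
\item[$i)$] If $s\sim_K s'$ and $K'+|t|\leq K$, then
$s+t\sim_{K'}s'+t$. The same holds for $\approx$.
\item[$ii)$] If $s\approx_K s'$, then $s\sim_K s'$.
\item[$iii)$] For all $s,a\in\EE$ and $K>0$ there is $v$ with
$|v|\leq LK$ and $s+v\approx_K a$.
\item[$iv)$] If $a\sim_K a+t$ for every $a\in\EE$, then $t=0$.
\end{itemize}
\end{lemma}

\begin{proof}
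Property $i)$ is immediate, $ii)$ follows from Lemma
\ref{almostlocal}, and $iii)$ is linear repetitivity. To prove $iv)$,
fix $m$ and let $x_n$ maximize the continuous function
$x\mapsto\Delta^m_{Kr_n/2}(x,x-t_n)$. For large $n$, choose $a_n$ of
norm at most $L(\|t_n\|+Kr_n)$ such that $X-a_n$ and $x_n$ agree on
the ball of radius $\|t_n\|+Kr_n$. By uniform continuity and
(\ref{approx}),
$$
\lim\Delta^m_{Kr_n/2}(x_n,x_n-t_n)=
\lim\Delta^m_{Kr_n/2}(X-a_n,X-a_n-t_n)\leq C\gamma_m,
$$
where $C$ does not depend on $m$. The maximum above bounds the
supremum (respectively the integral) of
$\|\varphi_m(x-t_n)-\varphi_m(x)\|$ over $\Omega$. Letting
$m\to\infty$, we see that the supremum (respectively the integral) of
$\|\pi(x-t_n)-\pi(x)\|$ has limit $0$. Since $\pi$ is not rigid,
$\lim t_n=0$.
\end{proof}

Let $\F=\{\pi_1,\ldots,\pi_p\}$ be a family of non rigid factors. A
$(K,k)$-\emph{chain} of $\F$ is a sequence $s_0,\ldots,s_k$ in $\EE$,
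with $k\geq1$, such that for each $j$ we have
$s_{j-1}\sim_K^{i_j}s_j$ for some index $i_j$. It \emph{joins} $s_0$
to $s_k$. A chain can be made longer by repeating a term. By $ii)$,
any of its terms can be replaced by an $\approx_K$-equivalent one. We
set
$$
c=\frac1{2L+1}\quad\mbox{and}\quad D=(2L/c+1)^d .
$$
The next lemma shows that a short displacement realized at one place
is realized everywhere.

\begin{lemma}
\label{spread}
\begin{itemize}
\item[$i)$] If a $(K,k)$-chain joins $s$ to $s+t$ and $|t|\leq cK$,
then for every $a\in\EE$ a $(cK,k)$-chain joins $a$ to $a+t$.
\item[$ii)$] If $s\sim_K s'$ and $|s-s'|\leq cK$, then $s=s'$.
\item[$iii)$] A class of $\sim_K$ contains at most $D$ classes of
$\approx_K$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $v$ with $|v|\leq2LcK$ and $s+v\approx_{2cK}a$. Then
$s+v+t\approx_{cK}a+t$. Translating the chain by $v$ gives a
$(cK,k)$-chain, because $K-2LcK=cK$. We replace its ends by $a$ and
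$a+t$ to get $i)$. Taking $k=1$ and a single factor, we deduce $ii)$
from Lemma \ref{axioms} $iv)$. Finally, each class of $\approx_K$ has
an element $s$ with $|s|\leq LK$. Inside one class of $\sim_K$, the
corresponding points $\hat s$ are $cK$-separated by $ii)$. Comparing
volumes gives $iii)$.
\end{proof}

We call $s\in\EE$ a $K$-\emph{copy} of $x\in\Omega$ if it has a
representative with $X-s_n\equiv_{Kr_n}x$ for large $n$. Copies exist
by linear repetitivity. By Lemma \ref{almostlocal}, if two generic
points have the same image by $\pi$, then their $K$-copies are
$\sim_K$-equivalent. The following extends \cite[Proposition 5]{CDP}.

\begin{prop}
\label{degree}
A fiber of a non rigid factor contains at most $D$ generic points.
\end{prop}

\begin{proof}
Take more than $D$ generic points in a fiber. By Lemma \ref{spread}
$iii)$, two of them have $\approx_1$-equivalent $1$-copies. These two
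points agree on arbitrarily large balls after arbitrarily small
translations, so they are equal.
\end{proof}

We now explain how to go back from $\EE$ to $\Omega$. In the
topological setting put $\Omega'=\Omega$. In the measurable setting,
the conditional measures $\mu^\pi_x$ of $\mu$ on the fibers of $\pi$
are atomic by Proposition \ref{degree}. Removing countably many null
sets, we obtain a Borel set $\Omega'$ of generic points, of full
measure, with the following property. For $x\in\Omega'$ and for each
factor $\pi$ under consideration, $\mu_x^\pi$ is carried by
$\Omega'\cap\pi^{-1}(\pi(x))$ and charges every point of this set.

Let $\R_\F$ be the set of the pairs of points of $\Omega'$ that have
the same image by some $\pi\in\F$. We denote by $\R_\F^k$ the $k$-fold
composition of this relation, and by $\R_\F^k(x)$ the finite set of
the points related to $x$ by $\R_\F^k$.

\begin{lemma}
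\label{transfer}
Let $\F$ and $\F'$ be finite families of non rigid factors, and let
$K\geq c$. Suppose that the ends of every $(K,k)$-chain of $\F$ are
joined by a $(c,k')$-chain of $\F'$. Then
$\R_\F^k(x)\subseteq\R_{\F'}^{k'}(x)$ for every $x$ in the topological
setting, and for almost every $x$ in the measurable one.
\end{lemma}

\begin{proof}
Let $(x,y)\in\R_\F^k$. Taking $K$-copies of the successive points, we
get a $(K,k)$-chain of $\F$. So there is a $(c,k')$-chain
$s_0,\ldots,s_{k'}$ of $\F'$ with $X-s_{0,n}\equiv_{Kr_n}x$ and
$X-s_{k',n}\equiv_{Kr_n}y$ for large $n$. In the topological setting,
the points $\lim(X-s_{j,n})$ show that $(x,y)\in\R_{\F'}^{k'}$.

In the measurable setting, fix a sequence $\pi_{i_1},\ldots,\pi_{i_k}$
in $\F$. Choose $x_0$ according to $\mu$, and then each $x_j$
according to $\mu^{\pi_{i_j}}_{x_{j-1}}$. The law $J$ of $(x_0,x_k)$
is invariant under translations. For $J$-almost every $(x,y)$, the
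averages over balls along the orbit of $(x,y)$ converge to its ergodic
component $J'$. For such a pair, take $s_0,\ldots,s_{k'}$ as above.
Let $\theta$ be the limit of the laws of
$$
(X-s_{0,n}-u,\ldots,X-s_{k',n}-u),\quad u\mbox{ uniform in }B_{cr_n/2}.
$$
This measure is invariant, so its marginals equal $\mu$. The joint law
of its first and last coordinates is $J'$. If the $j$-th step of the
chain uses $\pi\in\F'$, then (\ref{approx}) gives
$\int\|\varphi_m(z_{j-1})-\varphi_m(z_j)\|\,d\theta\leq C\gamma_m$.
Hence $\pi(z_{j-1})=\pi(z_j)$ for $\theta$-almost every $z$. As almost
every $z$ has its coordinates in $\Omega'$, we get
$J'(\R^{k'}_{\F'})=1$, and therefore $J(\R^{k'}_{\F'})=1$. By the
choice of $\Omega'$, each point of $\R_\F^k(x_0)$ is reached with
positive probability for one of the finitely many sequences
$i_1,\ldots,i_k$. The lemma follows.
\end{proof}

The next proof follows the strategy of \cite{Du,CDP}: a factor is
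determined by a relation on a set of bounded cardinality.

\begin{prop}
\label{number}
In each setting, the number of non rigid factors of $\Omega$ is
bounded by a constant that depends only on $L$ and $d$.
\end{prop}

\begin{proof}
Put $K_1=3L+6L/c$, $K_2=K_1+L$ and $K_3=(L+1)K_2$. Let
$M=\{s:s\approx_1 0\}$ and $F=\{p\in M:|p|\leq LK_2\}$. Every element
of $\EE$ is within distance $L$ of $M$. By Lemma \ref{spread} $ii)$,
the cardinality of $F$ is bounded in terms of $L$ and $d$. To a non
rigid factor we associate the set of the pairs $(p,q)\in F\times F$
such that
\begin{equation}
\label{table}
p\sim_{K_1}q+t\quad\mbox{for some } t\mbox{ with }|t|\leq L .
\end{equation}
It suffices to show that two factors $\pi$ and $\pi'$, with relations
$\sim$ and $\sim'$, are equal if they give the same set of pairs.
Every element of $M$ is $\approx_{K_2}$-equivalent to an element of
$F$. So, for all $p,q\in M$, condition (\ref{table}) holds for $\sim$
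if and only if it holds for $\sim'$.

\medskip

{\it \underline{Claim 1}:} If $s\sim_{K_2}s'$, there is
$\tau=\tau(s,s')$ with $|\tau|\leq2L$ and $s\sim'_{K_1-L}s'+\tau$.

\medskip

{\it Proof of Claim 1:} Choose $p,q\in M$ with $|p-s|\leq L$ and
$p+s'-s=q+t$, where $|t|\leq L$. Then $p\sim_{K_1}q+t$, so
$p\sim'_{K_1}q+t'$ for some $|t'|\leq L$. Translate by $s-p$ and take
$\tau=t'-t$.

\medskip

By Lemma \ref{spread} $ii)$, two solutions $\tau$ of
$s\sim'_{K_1-3L}s'+\tau$ at distance at most $6L$ are equal. Thus
$\tau(s,s')$ is unique, and it has the following properties whenever
the terms are defined. We have
$\tau(s,s'')=\tau(s,s')+\tau(s',s'')$. We have $\tau(s,s')=0$ if
$s\approx_{K_2}s'$. We have $\tau(s+u,s'+u)=\tau(s,s')$ if $|u|\leq1$.
By the first two properties and Lemma \ref{spread} $iii)$, the
function $\tau(a,\cdot)$ takes at most $D$ values for each $a$.

\medskip

{\it \underline{Claim 2}:} If $s\sim_{K_3}s'$, then $\tau(s,s')=0$.

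\medskip

{\it Proof of Claim 2:} Put $\tau_0=\tau(s,s')$. Moving in small
steps, we get $\tau(s+v,s'+v)=\tau_0$ whenever $|v|\leq LK_2$. Given
$a\in\EE$, choose such a $v$ with $s+v\approx_{K_2}a$. Then $a'=s'+v$
satisfies $a\sim_{K_2}a'$ and $\tau(a,a')=\tau_0$. Iterating, we see
that $\tau(a,\cdot)$ takes the value $m\tau_0$ for every $m\geq1$.
Hence $\tau_0=0$.

\medskip

So $s\sim_{K_3}s'$ implies $s\sim'_c s'$. By Lemma \ref{transfer} with
$k=k'=1$, the map $\pi'$ is constant on the fibers of $\pi$ (on almost
every fiber in $\Omega'$, in the measurable setting). By symmetry the
two factors are equal.
\end{proof}

\section{Common factors of linearly repetitive Delone systems.}
\label{common}

We fix a family $\F=\{\pi_1,\ldots,\pi_p\}$ of non rigid factors. Let
$$
M_i=\{s\in\EE: s\sim^i_1 0\}
$$
be the set of the occurrences of a fixed pattern of $\pi_i(X)$. We
call its elements the \emph{markers} of $\pi_i$. Every element of
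$\EE$ is within distance $L$ of $M_i$, and distinct elements of $M_i$
are at distance more than $c$. In particular bounded subsets of $M_i$
are finite. By Lemma \ref{axioms} $i)$,
\begin{equation}
\label{move}
s\sim^i_K s',\quad q\in M_i,\quad |q-s|\leq K-1\quad
\Longrightarrow\quad q+s'-s\in M_i .
\end{equation}
Let $\GG$ be the subgroup of $\EE$ generated by all the markers.

\begin{lemma}
\label{group}
The group $\GG$ is free abelian of finite rank. If $\|\cdot\|_\GG$ is
a norm on $\GG\otimes\RR$, there is $C_1$ such that
\begin{equation}
\label{lipschitz}
s'-s\in\GG\quad\mbox{and}\quad\|s'-s\|_\GG\leq C_1(1+|s'-s|)
\end{equation}
whenever $s$ and $s'$ are markers, and whenever $s\sim^i_{L+1}s'$ for
some $i$.
\end{lemma}

\begin{proof}
Let $q\in M_i$ and $q'\in M_j$ with $|q-q'|\leq2L+1$. Choose
$\bar q\approx_{2L+2}q$ with $|\bar q|\leq L(2L+2)$. Then
$\bar q\in M_i$ and $\bar q+q'-q\in M_j$. Hence $q'-q$ belongs to a
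fixed finite set. Any marker $s'$ can be reached from any marker $s$
in at most $|s'-s|+2$ steps of this kind, and $0$ is a marker. So
$\GG$ is finitely generated, and (\ref{lipschitz}) holds for markers.
The group is torsion free because $\EE$ is a vector space. Finally, if
$s\sim^i_{L+1}s'$, then $s'-s$ is a difference of two markers by
(\ref{move}).
\end{proof}

Adding the estimates (\ref{lipschitz}) along a chain gives a bound
that is linear in its length. The next lemma, which is the key point,
shows that there is cancellation.

\begin{lemma}
\label{key}
There is $C_2$ with the following property. For every $\varepsilon>0$
there is $K\geq 2L+1$ such that every $(K,k)$-chain $s_0,\ldots,s_k$
satisfies $s_k-s_0\in\GG$ and
$$
\|s_k-s_0\|_\GG\leq C_2(1+|s_k-s_0|)+\varepsilon k .
$$
\end{lemma}

\begin{proof}
For $s\in\EE$, let $P_i(s)\in\GG\otimes\RR$ be the barycenter of the
markers $q\in M_i$ with the weights $\max(0,2L-|q-s|)$. It depends
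only on $\hat s$, and it does so continuously. By (\ref{lipschitz})
there is $C_2$ such that
\begin{equation}
\label{bary}
\|P_i(s')-P_j(s)\|_\GG\leq C_2(1+|s'-s|)
\end{equation}
for all $i,j,s,s'$. By (\ref{move}),
\begin{equation}
\label{equivariant}
s\sim^i_{2L+1}s'\quad\Longrightarrow\quad P_i(s')-P_i(s)=s'-s .
\end{equation}
Put $f_i=P_i-P_1$, and view it as a bounded continuous function on
$\RR^d$. If $s\approx_{R+2L+1}s'$, then (\ref{equivariant}) applies to
$s+u$ and $s'+u$ for every index and every $|u|\leq R$. So
$f_i(s+u)=f_i(s'+u)$ for these $u$. By Lemma \ref{axioms} $iii)$, the
coordinates of $f_i$ satisfy the hypothesis of Lemma \ref{average}.
Hence there is a cube $Q$ such that, for each $i$, the averages of
$f_i$ on any two translates of $Q$ differ by at most $\varepsilon$.
Choose $K$ with $Q\subseteq B_{K-2L-1}$.

Consider a $(K,k)$-chain, with indices $i_1,\ldots,i_k$. If
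$\hat u\in Q$, then (\ref{equivariant}) gives
$s_j-s_{j-1}=P_{i_j}(s_j+u)-P_{i_j}(s_{j-1}+u)$. Summing over $j$, we
obtain
$$
s_k-s_0=P_1(s_k+u)-P_1(s_0+u)+
\sum_{j=1}^k\big(f_{i_j}(s_j+u)-f_{i_j}(s_{j-1}+u)\big).
$$
The left hand side belongs to $\GG$ and does not depend on $u$. We
average over $\hat u\in Q$. The first difference is bounded by
(\ref{bary}), and each term of the sum contributes at most
$\varepsilon$.
\end{proof}

We deduce that long chains can be shortened.

\begin{prop}
\label{shorten}
There are $K\geq1$ and $k\geq2$ such that the ends of every
$(K,k)$-chain are joined by a $(c,k-1)$-chain.
\end{prop}

\begin{proof}
For $t\in\GG\setminus\{0\}$, let $\ell(t)$ be the least integer such
that, for every $a\in\EE$, some $(c,\ell(t))$-chain joins $a$ to
$a+t$. Put $\ell(t)=\infty$ if there is none, and $\ell(0)=0$. The
function $\ell$ is symmetric and subadditive, so $H=\{\ell<\infty\}$
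is a subgroup of $\GG$. It has a finite basis, which is linearly
independent in $\GG\otimes\RR$. Hence there is $C_3\geq1$ such that
\begin{equation}
\label{undistorted}
\ell(t)\leq C_3\|t\|_\GG\quad\mbox{for every } t\in H .
\end{equation}
Let $K$ be given by Lemma \ref{key} for $\varepsilon=1/(2C_3)$. Cover
the closed ball of radius $L(2L+1)$ of $\RR^d$ by $N$ sets of diameter
at most $c$.

Let $s_0,\ldots,s_k$ be a $(K,k)$-chain. Replacing its terms by
$\approx_K$-equivalent ones, we may assume that $|s_j|\leq LK$ for all
$j$. Choose $w_j\approx_{2L+1}s_j$ with $|w_j|\leq L(2L+1)$. One of
the $N$ sets contains at least $(k+1)/N$ of the points $\hat w_j$. So
there are indices $a$ and $b$ with
$$
b-a\geq(k+1)/N-1\quad\mbox{and}\quad|w_b-w_a|\leq c .
$$
Put $t=w_b-w_a$, and write it as $(w_b-s_b)+(s_b-s_a)+(s_a-w_a)$. By
Lemmas \ref{group} and \ref{key}, we have $t\in\GG$ and
$\|t\|_\GG\leq C_4+\varepsilon(b-a)$, where $C_4$ depends on $K$ but
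not on $k$. A $(1,b-a)$-chain joins $w_a$ to $w_b$, so $t\in H$ by
Lemma \ref{spread} $i)$. Now (\ref{undistorted}) gives
$$
\ell(t)\leq C_3C_4+(b-a)/2 .
$$
If $k$ is large enough, then $\max(1,\ell(t))<b-a$. So $w_a$ and
$w_b$, and hence $s_a$ and $s_b$, are joined by a $(c,b-a-1)$-chain.
We put this chain in place of $s_a,\ldots,s_b$.
\end{proof}

\begin{theo}
\label{main}
Let $\Omega$ be a non periodic linearly repetitive Delone system. In
the topological setting and in the measurable setting, $\Omega$ has
finitely many non rigid factors, and the core of any non empty family
of them is a finite-to-one factor of $\Omega$. In particular, all the
non periodic Delone factors of $\Omega$ have a common topological
factor on which $\RR^d$ acts freely.
\end{theo}

\begin{proof}
The finiteness is Proposition \ref{number}. Let $\F$ be a non empty
family of non rigid factors. By Proposition \ref{shorten} and Lemma
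\ref{transfer}, we have $\R_\F^k(x)=\R_\F^{k-1}(x)$ for every
(respectively almost every) $x$. This set is then the class of $x$ for
the equivalence relation generated by $\R_\F$. By Proposition
\ref{degree} it has at most $(pD)^{k-1}$ elements.

In the topological setting $\R_\F^{k-1}$ is closed, by compactness. So
it is the kernel of the core. If a vector $t$ fixes a point of the
core, it permutes a finite fiber, and a non zero multiple of $t$ fixes
a point of $\Omega$. Hence $t=0$.

In the measurable setting, consider the map that sends $x$ to its
class, viewed as a finite subset of $\Omega$. It is measurable, and
constant on the fibers in $\Omega'$ of each $\pi_i$. So it is
measurable with respect to the core. Since it is finite-to-one, so is
the core.
\end{proof}

\subsection*{Remark}
Theorem \ref{main} also holds for non periodic linearly repetitive
$\ZZ^d$-subshifts. Indeed, the suspension of a non rigid factor is non
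rigid, because a rigidity sequence for it must approach $\ZZ^d$.
Moreover, the core of a family of suspensions is the suspension of the
core.

\medskip

A measure preserving system is \emph{mildly mixing} if it has no non
trivial rigid factor. It is \emph{prime} if it has no proper non
trivial factor.

\begin{coro}
\label{prime}
A non periodic, mildly mixing, linearly repetitive Delone system or
$\ZZ^d$-subshift has finitely many measurable factors. Exactly one non
trivial factor is prime. It is finite-to-one, and it is a factor of
every non trivial factor.
\end{coro}

\begin{proof}
All the non trivial factors are non rigid. Their core is
finite-to-one, hence non trivial. So it is the smallest non trivial
factor.
\end{proof}

The same statement holds for topological factors if none of the non
trivial ones is rigid, for instance if the system is topologically
mixing.

\section{Commensurability of linearly repetitive Delone systems.}
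\label{commensurability}

In this section all factors are topological. A factor map $\pi$ onto a
Delone system is \emph{local} if there is $\rho$ such that
$x\equiv_{R+\rho}y$ implies $\pi(x)\equiv_R\pi(y)$ for every $R$. Not
every factor map is local \cite{Pe}, but those coming from subshifts
are. Local factors of $\Omega$ are clearly linearly repetitive.

We fix a finite family $\F$ of non periodic local factors of $\Omega$,
with a common constant $\rho$. We may assume that it contains the
identity. Let $W$ be its core. An $R$-\emph{link} is a pair $(x,y)$
such that $\pi(x)\equiv_R\pi(y)$ for some $\pi\in\F$. We say that two
points are \emph{joined by $k$ $R$-links} if one can go from one to
the other through at most $k$ such pairs. A vector $t$ is an
$(R,k)$-\emph{loop} if $x$ and $x-t$ are joined by $k$ $R$-links for
every $x\in\Omega$. The sum of an $(R,k)$-loop and an $(R,k')$-loop is
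an $(R,k+k')$-loop.

A limit of pairs joined by $k$ $R_n$-links, with $R_n\to\infty$, lies
in $\R_\F^k$. Hence, for fixed $k$,
\begin{equation}
\label{loopsrigid}
\mbox{the $(R,k)$-loops act on $W$ uniformly close to the identity as }
R\to\infty .
\end{equation}
By locality and finite type, there is a finite set $F$ with
$\pi(x)\subseteq x+F$ for all $x\in\Omega$ and $\pi\in\F$. If $R$ is
large and $(x,y)$ is an $R$-link, then $x+F$ and $y+F$ meet in $B_R$.
Using finite type again and induction on $k$, we find for every large
$R$ and every $k$ a finite set $F_{R,k}$ such that
\begin{equation}
\label{finite}
y\cap B_R\subseteq x+F_{R,k}\quad\mbox{if $x$ and $y$ are joined by
$k$ $R$-links.}
\end{equation}
In particular there is $\eta_k>0$, independent of the large number
$R$, such that $x$ and $x-t$ are never joined by $k$ $R$-links when
$0<\|t\|<\eta_k$.

\begin{lemma}
\label{local}
Let $\pi$ and $\pi'$ be local factors of $\Omega$. If the kernel of
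$\pi$ is contained in that of $\pi'$, then the induced map from
$\pi(\Omega)$ to $\pi'(\Omega)$ is local.
\end{lemma}

\begin{proof}
Otherwise there are $x_n,y_n$ with $\pi(x_n)\equiv_n\pi(y_n)$, such
that $0$ is a point of $\pi'(x_n)$ but is not a point of $\pi'(y_n)$
with the same label. By compactness, the distance between $\pi'(x_n)$
and $\pi'(y_n)$ tends to $0$. So $\pi'(y_n)$ contains a point
$v_n\neq0$ with $v_n\to0$. By (\ref{finite}) for $\pi$, the locality
of $\pi'$ and finite type, the $v_n$ lie in a finite set. This is a
contradiction.
\end{proof}

The next lemma carries Lemma \ref{key} and Proposition \ref{shorten}
over to every large scale. We use the following observation. Suppose
that for each $n$ we have a sequence of $k$ consecutive $Kr_n$-links.
Replace its points by translates $X-s_{j,n}$, with $s_{j,n}=O(r_n)$,
that agree with them on $B_{Kr_n+\rho}$. Then $s_0,\ldots,s_k$ is a
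$(K,k)$-chain.

\begin{lemma}
\label{uniform}
\begin{itemize}
\item[$i)$] For every $k$ there is $\eta>0$ such that, for
$R\geq1/\eta$, every non zero $(R,k)$-loop has norm at least $\eta R$.
\item[$ii)$] There are $k_0$ and $A\geq2$ such that, for large $R$,
two points joined by $k_0$ $AR$-links are joined by $k_0-1$ $R$-links.
\item[$iii)$] For large $R$, if $t_j$ is an $(A^jR,k)$-loop for
$0\leq j\leq J$, then $t_0+\cdots+t_J$ is an $(R,kk_0)$-loop.
\end{itemize}
\end{lemma}

\begin{proof}
If $i)$ fails, there are $(R_n,k)$-loops $t_n$ with $R_n\geq n$ and
$0<\|t_n\|<R_n/n$. Take $r_n=R_n/\sqrt n$. Then $t=(t_n)\in\EE$ and
$|t|=0$. For all $m$ and $K$, a $(K,mk)$-chain joins $0$ to $mt$. By
Lemma \ref{key}, $t\in\GG$ and $m\|t\|_\GG\leq C_2+\varepsilon mk$ for
all $m$ and $\varepsilon$. So $t=0$, that is, $\lim t_n=0$. This
contradicts $\|t_n\|\geq\eta_k$.

At a given $R$, the property in $ii)$ persists when $k_0$ and $A$
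increase. So if $ii)$ fails, there are $R_n\geq n$ such that it fails
at $R_n$ for all $k_0,A\leq n$. Take $r_n=2R_n/c$, and let $K$ and $k$
be given by Proposition \ref{shorten}. For large $n$ there are points
joined by $k$ $Kr_n$-links but not by $k-1$ $R_n$-links. We may write
them $X-s_{0,n}$ and $X-s_{k,n}$, where $s_0$ and $s_k$ are the ends
of a $(K,k)$-chain. These ends are also joined by a $(c,k-1)$-chain.
By (\ref{expansive}) we can change the representatives of its terms,
one after the other, so that each step is an $R_n$-link for
$\U$-almost all $n$. Thus $X-s_{0,n}$ and $X-s_{k,n}-v_n$ are joined
by $k-1$ $R_n$-links, where $\lim v_n=0$. Then $X-s_{k,n}$ is joined
to its translate by $v_n$ by $2k-1$ $R_n$-links. So $v_n=0$ for
$\U$-almost all $n$, a contradiction.

By $ii)$, an $(A^{j+1}R,kk_0)$-loop is an $(A^jR,kk_0-k)$-loop. This
gives $iii)$ by descending induction on $j$.
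\end{proof}

At each scale, the links either define a Delone factor or produce a
short loop. We put $c_1=1/(2L+2)$.

\begin{lemma}
\label{alternative}
There is $N$ such that, for every large $R$, one of the following
holds.
\begin{itemize}
\item[$a)$] There is a Delone factor $Y_R$ of $\Omega$ that is a local
factor of every $\pi\in\F$, and such that any two points with the same
image by $Y_R$ are joined by $N$ $(R/2)$-links.
\item[$b)$] There is a non zero $(c_1R,N)$-loop of norm at most
$c_1R$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $N$ even, such that $N/2$ sets of diameter $c_1$ cover the
closed ball of radius $2L$. Suppose that some shortest path of
$R$-links $x_0,x_1,\ldots$ has more than $N$ links. Choose $v_j$ with
$\|v_j\|\leq2LR$ and $X-v_j\equiv_{R+\rho}x_j$. There are even indices
$a<b\leq N$ such that $t=v_b-v_a$ has norm at most $c_1R$. We have
$t\neq0$, since otherwise $(x_a,x_b)$ would be a link. The points
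$X-v_a$ and $X-v_a-t$ are joined by $N$ $R$-links. Given $x$, choose
$u$ with $\|u\|\leq L(2c_1R+\rho)$ and
$X-v_a-u\equiv_{2c_1R+\rho}x$. For large $R$ we have
$R-\|u\|\geq c_1R$. Translating the path by $u$, we see that $x$ and
$x-t$ are joined by $N$ $c_1R$-links. So $b)$ holds.

Otherwise, any two points that are equivalent for the relation
generated by the $R$-links are joined by $N$ $R$-links. Let $Y_R(x)$
be the set of the $s\in\RR^d$ such that $x-s$ is equivalent to some
$y$ with $0\in y$. We label $s$ by the class of $x-s$. By finite type
there are finitely many labels, and by (\ref{finite}) we have
$x\subseteq Y_R(x)\subseteq x+F_{R,N}$. So $Y_R(x)$ is a Delone set of
finite type. The map $Y_R$ is equivariant, and for each $\pi\in\F$ the
patch $Y_R(x)\cap B_{R'}$ is determined by $\pi(x)\cap B_{R'+R}$.
Finally, if $Y_R(x)=Y_R(y)$, take $s\in x\cap B_{R/2}$. Then $x-s$ and
$y-s$ are equivalent, which gives $a)$.
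\end{proof}

A \emph{rotation} is a minimal action by translations on a compact
abelian group. Let $G$ be a finite subgroup of $O(d)$ with
$g\Omega=\Omega$ for all $g\in G$. The family $\F$ is
$G$-\emph{invariant} if it is stable under
$\pi\mapsto g\circ\pi\circ g^{-1}$. Notice that for $d=1$ the trivial
group acts irreducibly on $\RR^d$.

We say that $\Omega$ is \emph{self-similar with ratio} $\lambda>1$ if
there is a conjugacy from $\lambda\Omega$ to $\Omega$ that is local
and has a local inverse. By \cite{So}, this is the case for the non
periodic self-similar tilings of finite type whose expansion is the
homothety of ratio $\lambda$.

\begin{theo}
\label{structure}
Let $W$ be the core of a finite family $\F$ of non periodic local
factors of $\Omega$.
\begin{itemize}
\item[$i)$] If $W$ is not rigid, then it is a non periodic Delone
system, and a local factor of every $\pi\in\F$.
\item[$ii)$] If $W$ is rigid, and $\F$ is invariant under a finite
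group $G$ that acts irreducibly on $\RR^d$, then $W$ is a rotation. In
particular this holds for every $\F$ with rigid core when $d=1$.
\item[$iii)$] If $W$ is rigid, $\Omega$ is self-similar with ratio
$\lambda$, and $\F$ represents all the non periodic local factors,
then $\lambda$ is a Pisot number.
\end{itemize}
\end{theo}

\begin{proof}
When $a)$ holds in Lemma \ref{alternative}, $Y_R$ is a factor of $W$,
and its periods are $(R/2,N)$-loops.

\medskip

$i)$ By (\ref{loopsrigid}) and Lemma \ref{uniform} $i)$, there is no
non zero $(R,N)$-loop for large $R$. So for large $R$ case $a)$ holds
and $Y_R$ is non periodic. By Proposition \ref{number}, the same
kernel occurs for arbitrarily large $R$. This kernel is then contained
in $\R_\F^N$, so it is the kernel of $W$.

\medskip

$ii)$ The group $G$ maps $R$-links to $R$-links. We show that there is
$k_1$ such that, for arbitrarily large $R$, the $(R,k_1)$-loops are
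relatively dense in $\RR^d$. By (\ref{loopsrigid}), $W$ is then
uniformly almost periodic. As it is minimal, it is a rotation
\cite{Au}.

Suppose first that the construction of $a)$ applies for arbitrarily
large $R$. Each $Y_R$ is rigid, being a factor of $W$, so it has a non
zero period. By construction its group of periods is $G$-invariant. So
this group spans $\RR^d$, and is relatively dense.

Otherwise, for every large $R$ there is an $(R,N)$-loop $t$ with
$\eta R\leq\|t\|\leq R$, by $b)$ and Lemma \ref{uniform} $i)$. By
irreducibility and compactness of the sphere, there are
$g_1,\ldots,g_d\in G$ with
$|\det(g_1t,\ldots,g_dt)|\geq\kappa\|t\|^d$, where $\kappa>0$ depends
only on $G$. The lattice generated by these $d$ loops comes within
$dR$ of every point. Its elements of norm at most $d(A+1)R$ have
bounded coordinates, so they are $(R,k)$-loops with $k$ independent of
$R$. Thus every vector of norm at most $dAR$ is within $dR$ of an
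$(R,k)$-loop. We apply this at the scales $A^JR,\ldots,AR,R$ in turn.
It follows that every vector of $\RR^d$ is within $dR$ of a sum
$t_J+\cdots+t_0$, where $t_j$ is an $(A^jR,k)$-loop. This sum is an
$(R,kk_0)$-loop by Lemma \ref{uniform} $iii)$.

\medskip

$iii)$ Let $\Phi$ be the homeomorphism of $\Omega$ obtained by
composing $x\mapsto\lambda x$ with the local conjugacy. It satisfies
$\Phi(x-t)=\Phi(x)-\lambda t$. For $\pi\in\F$, the map
$x\mapsto\lambda\pi(\Phi^{-1}x)$ is a non periodic local factor, so it
has the same kernel as an element of $\F$. By Lemma \ref{local}, there
is $C$ such that $\Phi$ maps $R$-links to $(\lambda R-C)$-links. Since
$W$ is rigid, both cases of Lemma \ref{alternative} give a non zero
$(R,N)$-loop $t$ with $R\geq2C/(\lambda-1)$. Then $\lambda^nt$ is a
$(\lambda^nR/2,N)$-loop for every $n\geq0$.

We may assume that $A=\lambda^q$ with $q$ an integer. The last
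argument of $ii)$, applied to multiples of the vectors $\lambda^nt$,
shows that the action of the line $\RR t$ on $W$ is uniformly almost
periodic. Its closure in the uniform topology is therefore a compact
abelian group \cite{Au}, which is not trivial because the action is
free. Take a non trivial character of this group. It has the form
$ut\mapsto e^{2\pi i\beta u}$ on the line, with $\beta\neq0$. By Lemma
\ref{uniform} $iii)$, for large $n$ every sum of distinct vectors
$\lambda^mt$ with $m\geq n$ is a $(\lambda^nR/2,qNk_0)$-loop. So by
(\ref{loopsrigid}), for large $n$, every sum of distinct numbers
$\beta\lambda^m$ with $m\geq n$ is within $1/10$ of an integer. This
implies $\sum_m{\rm dist}(\beta\lambda^m,\ZZ)<\infty$. By Pisot's
theorem \cite{Sa}, $\lambda$ is a Pisot number.
\end{proof}

\begin{coro}
\label{smallest}
Suppose that one of the following conditions holds.
\begin{itemize}
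\item[$i)$] No finite-to-one factor of $\Omega$ is rigid.
\item[$ii)$] $\Omega$ is not a finite-to-one extension of a rotation,
and either $d=1$ or $\Omega$ is invariant under an irreducible finite
subgroup of $O(d)$.
\item[$iii)$] $\Omega$ is self-similar and its ratio is not a Pisot
number.
\end{itemize}
Then $\Omega$ has a non periodic local factor $\Omega_*$ that is a
local factor of every non periodic local factor of $\Omega$.
\end{coro}

\begin{proof}
By Proposition \ref{number}, a finite family $\F$ represents all the
non periodic local factors. In case $ii)$ we enlarge it to an
invariant family. By Theorems \ref{main} and \ref{structure}, its core
is not rigid, so it is a non periodic local factor. We conclude with
Lemma \ref{local}.
\end{proof}

\emph{Commensurability} is the smallest equivalence relation on non
periodic linearly repetitive Delone systems for which each system is
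equivalent to its non periodic local factors. For example, two such
systems are commensurable if the labelled superposition of a Delone
set of each is linearly repetitive.

\begin{theo}
\label{commens}
Suppose that no finite-to-one factor of $\Omega$ is rigid, or that
$d=1$ and $\Omega$ is not a finite-to-one extension of a rotation.
Then a non periodic linearly repetitive Delone system is commensurable
with $\Omega$ if and only if it has $\Omega_*$ as a local factor.
\end{theo}

\begin{proof}
The condition is clearly sufficient. It holds for $\Omega$ and passes
to local extensions. So it remains to prove that if a linearly
repetitive system $Z$ has $\Omega_*$ as a local factor, then so does
any non periodic local factor $Y$ of $Z$.

Let $W$ be the core of the two maps $Z\to\Omega_*$ and $Z\to Y$. By
Theorem \ref{main}, it is a finite-to-one factor of $\Omega_*$, hence
of $\Omega$. By the hypothesis and Theorem \ref{structure} $ii)$, it
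is not rigid. By Theorem \ref{structure} $i)$, it is a non periodic
local factor of both $\Omega_*$ and $Y$. Being a non periodic local
factor of $\Omega$, it has $\Omega_*$ as a local factor. So $Y$ has
$\Omega_*$ as a local factor.
\end{proof}

\subsection*{Remark}
If $\F$ consists of suspensions of subshifts, then links preserve the
underlying translate of $\ZZ^d$, so $Y_R$ is also the suspension of a
subshift. The proofs above then give the following statement. The core
of the non periodic subshift factors of a non periodic linearly
recurrent subshift is a subshift or a rotation. If the subshift is not
a finite-to-one extension of a rotation, then the linearly recurrent
subshifts commensurable with it are exactly those that factor onto
this core. In particular, two weakly mixing linearly recurrent
subshifts are commensurable if and only if they have a common non
periodic subshift factor.

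\subsection*{Remark}
Rotations must be excluded. Let $\alpha$ be the golden mean, and code
the rotation by $\alpha$ of $\RR/\ZZ$ with the four cut points $0$,
$-\alpha$, $1/2$ and $1/2-\alpha$. As $\alpha$ is badly approximable,
this subshift is linearly recurrent. It factors onto the Sturmian
subshift of angle $\alpha$ in two ways, by forgetting the first two or
the last two cut points. The core of these two maps is the rotation
itself. It also factors onto the Sturmian subshift of angle $2\alpha$.
These two Sturmian subshifts are not conjugate, and neither has a
proper non periodic subshift factor \cite{Du}. So their
commensurability class has no smallest element. We have not proved
that this happens for every finite-to-one extension of a rotation. For
$d\geq2$, we have also not described the rigid cores outside the cases
of Theorem \ref{structure}.

\end{document}
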